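\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\cc}{\vec c}
\newcommand{\vv}{\vc v}
\newcommand{\bb}{\vc b}
\newcommand{\uu}{\vc u}
\newcommand{\jj}{\vc j}
\newcommand{\vzeta}{\vec\zeta}
\newcommand{\veta}{\vec\eta}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\qc}{\mathfrak q_{\vec c}}
\newcommand{\qe}{\mathbf q_e}
\newcommand{\qcG}{\vec q_{\vec c\,\Gamma}}
\newcommand{\qeG}{q_{e\Gamma}}
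\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}

\title[A short existence proof for charged reacting mixtures]{A short existence proof for incompressible mixtures of charged, reacting and heat conducting fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the large data existence theorems of Bul\'\i\v cek, Pokorn\'y and Zamponi for a three-dimensional non-Newtonian mixture with thermal, chemical and electrical cross effects. It covers their three types of solution in their ranges $r>\frac32$, $r>\frac95$ and $r\ge\frac{11}5$ of the power-law index. There are two simplifications. First, the six-parameter approximation is replaced by a one-parameter scheme in entropy variables, so that the estimates and the limit passage are done once. Second, the stress is identified without Lipschitz truncation, by a short Fourier multiplier argument. Two side conditions in the original definition of solution, which the original proof does not establish, are amended; one of them is shown to fail in general.
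\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^{1,1}$ with outer normal $\nu$. For $T>0$ put $\Omega_T:=(0,T)\times\Omega$ and $\Gamma:=(0,T)\times\pa\Omega$. In \cite{BPZ}, a mixture of $L\ge2$ species with charges $\vec z\in\R^L$ is modelled by
\begin{align}
\pa_t\cc+\Div(\cc\otimes\vv+\qc)&=\vec r,\label{eq.c}\\
\pa_t\vv+\Div(\vv\otimes\vv-\cS)+\na p&=-Q\na\varphi,\qquad \Div\vv=0,\label{eq.v}\\
-\Delta\varphi&=Q,\label{eq.phi}\\
\pa_te+\Div(e\vv+\qe)&=\cS:\cD(\vv)-\jj\cdot\na\varphi.\label{eq.e}
\end{align}
The unknowns are the concentrations $\cc$, the velocity $\vv$, the pressure $p$, the electric potential $\varphi$ and the internal energy $e$. Further, $Q:=\vec z\cdot\cc$ is the charge, $\jj:=\qc^T\vec z$ the electric current, and $\cD(\vv)$ the symmetric gradient. For smooth solutions, \eqref{eq.e} can be exchanged for the balance of the total energy $E:=\frac12|\vv|^2+e+\frac12|\na\varphi|^2$,
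\begin{equation}\label{eq.E}
\pa_tE+\Div\Big(\big(\tfrac12|\vv|^2+e+Q\varphi+p\big)\vv+\varphi\jj+\qe-\cS\vv-\varphi\na\pa_t\varphi\Big)=0.
\end{equation}
We prescribe initial values $\cc^{\,0},\vv^0,e^0$ and, on $\Gamma$,
\begin{equation}\label{bc}
\begin{gathered}
\vv\cdot\nu=0,\qquad(\cI-\nu\otimes\nu)\cS\nu=-\gamma\vv,\\
\qc\nu=\qcG,\qquad\qe\cdot\nu=\qeG,\qquad\na\varphi\cdot\nu=-\lambda^\Gamma(\varphi-\varphi^\Gamma).
\end{gathered}
\end{equation}

The existence proof in \cite{BPZ} uses three Galerkin approximations, two regularization parameters and a cut-off of the convective term. These are removed in five limit passages, the last of which relies on the solenoidal parabolic Lipschitz truncation of \cite{BDS}. Our aim is to reach the same conclusions with one parameter and with classical tools only.

We advance in time steps. On each step the velocity solves a monotone problem. The projected chemical potential and the inverse temperature then solve a coercive elliptic system. In these variables the concentrations and the temperature are positive by construction. The system is of second order, so the formal test functions are admissible in it. In the limit, the stress is identified by Lemma~\ref{L.dc}, and the three theorems follow from three properties of one defect measure.

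The results are stated in Section~\ref{S.main}. The two points in which our definition of solution departs from the wording of \cite{BPZ} are explained in Subsection~\ref{SS.main}.

\subsection*{Notation}
As in \cite{BPZ}, arrows mark vectors in $\R^L$ and bold letters mark vectors in $\R^3$. We set $\vec\ell:=(1,\dots,1)$, denote by $\fP$ the orthogonal projection onto $Z:=\vec\ell^{\,\perp}$, and put
$$G:=\{\cc\in(0,1)^L;\ \cc\cdot\vec\ell=1\}.$$
The norms of $L^s(\Omega)$ and $W^{1,s}(\Omega)$ are $\|\cdot\|_s$ and $\|\cdot\|_{1,s}$, and $s'=s/(s-1)$. The space $W^{1,s}_\nu$ consists of the fields in $W^{1,s}(\Omega;\R^3)$ with zero normal trace, and $\vc V^s$ is its solenoidal subspace. By $C^\infty_{0,\Div}$ we denote the smooth solenoidal fields with compact support in $\Omega$, and by $L^2_{0,\Div}$ their closure in $L^2$. Volume and surface elements are omitted, and subsequences are not relabelled.

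\section{Constitutive relations and main assumptions}

\subsection{Constitutive equations and hypotheses}
The entropy has the form $s_e^*(e)+s_{\cc}^*(\cc)$. It determines the temperature $\theta=\theta^*(e):=1/(s_e^*)'(e)$ and the chemical potential $\vzeta=\vzeta^*(\cc):=-\pa_{\cc}s^*_{\cc}(\cc)$. We write the fluxes of \cite{BPZ} in terms of
$$\veta:=\fP\vzeta,\qquad w:=1/\theta,\qquad K:=\kappa\theta^2.$$
They read
\begin{equation}\label{flux}
\begin{gathered}
\qc=-\fM\fY-\vec m\otimes\na w,\qquad\qe=K\na w-\fY^T\vec m,\qquad\fY:=\na\veta+w\,\fP\vec z\otimes\na\varphi,\\
\qcG=\fD\Big(\veta-\fP\vzeta^{\,\Gamma}+\frac{\varphi-\varphi^\Gamma}{\theta^\Gamma}\fP\vec z\Big),\qquad\qeG=-\kappa_\Gamma\Big(w-\frac1{\theta^\Gamma}\Big).
\end{gathered}
\end{equation}
The projections do not change the fluxes, because $\fM$, $\vec m$ and $\fD$ annihilate $\vec\ell$ under the following hypotheses. Here $C_1,C_2$ are positive constants.

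\smallskip
\noindent{\bf (H1) Reactions.} The function $\vec r=\vec r^{\,*}(\cc,\theta,\vzeta)$ is bounded and continuous, $\vec r\cdot\vec\ell=\vec r\cdot\vec z=0$ and $\vec r\cdot\vzeta\le0$.

\noindent{\bf (H2) Stress.} The tensor $\cS=\cS^*(\cc,\theta,\cD(\vv))$ is symmetric. The function $\cS^*$ is continuous on $\R^L\times[0,\infty)\times\R^{3\times3}_{sym}$, monotone in $\cD$, zero for $\cD=0$, and
$$\cS^*(\cc,\theta,\cD):\cD\ge C_1|\cD|^r-C_2,\qquad|\cS^*(\cc,\theta,\cD)|\le C_2(1+|\cD|^{r-1}).$$

\noindent{\bf (H3) Fluxes.} The symmetric matrix $\fM$ and the vector $\vec m\in Z$ are continuous in $(\cc,\theta)$. For some $\eps_0\in(0,\beta]$ and all $\vec a\in\R^L$,
\begin{gather*}
C_1M(\theta)|\fP\vec a|^2\le\fM\vec a\cdot\vec a\le C_2M(\theta)|\fP\vec a|^2,\\
C_1\min\{1,\theta^{\beta-\eps_0}\}\le M(\theta)\le C_2(1+\theta)^{\frac53-\eps_0},\\
|\vec m|^2\le C_2\begin{cases}\min\{M(\theta)\theta^{\eps_0-\beta},\theta^{2-2\beta+\eps_0}\}&\text{if }\theta<1,\\ M(\theta)\theta&\text{if }\theta\ge1.\end{cases}
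\end{gather*}

\noindent{\bf (H4) Heat conductivity.} The function $\kappa$ is continuous in $(\cc,\theta)$ for $\theta>0$, and $C_1\le\kappa/(1+\theta^{-\beta})\le C_2$.

\noindent{\bf (H5) Entropy.} The function $s^*_{\cc}\in C^2((0,1)^L)$ is nonnegative, its Hessian is uniformly negative definite, and $|\vzeta^*(\cc)|\to\infty$ as $\min_ic_i\to0$. The function $s_e^*\in C([0,\infty))\cap C^2((0,\infty))$ satisfies $s_e^*(0)=0$, $(s_e^*)'>0$ and $(s_e^*)''<0$. Moreover, $C_1\le(\theta^*)'\le C_2$ on $(1,\infty)$, while $\theta^*(e)\to0$ and $(\theta^*)'(e)\to\infty$ as $e\to0_+$.

\noindent{\bf (H6) Initial data.} $\cc^{\,0}\in G$ a.e., $\vv^0\in L^2_{0,\Div}$ and $0\le e^0\in L^1(\Omega)$.

\noindent{\bf (H7) Friction.} The function $\gamma=\gamma^*(\cc,\theta)$ is continuous with values in $[0,C_2]$.

\noindent{\bf (H8) Exchange of species.} The matrix $\fD$ is a Carath\'eodory function of $(x;\cc,\theta)$ with $\fD^T\vec\ell=0$. For some $0\le d\in L^\infty(\pa\Omega)$, $d\not\equiv0$,
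$$C_1d|\fP\vec a|^2\le\fD\vec a\cdot\vec a\le C_2d|\fP\vec a|^2,\qquad|\fD|\le C_2d.$$
Furthermore, $\theta^\Gamma>0$, both $1/\theta^\Gamma$ and $\fP\vzeta^{\,\Gamma}$ lie in $L^2(\pa\Omega)$, and $\varphi^\Gamma\in C^{1,1}(\pa\Omega)$.

\noindent{\bf (H9) Exchange of heat.} The coefficient $\kappa_\Gamma$ is a Carath\'eodory function of $(x;\cc,\theta)$, and $C_1\overline\kappa\le\kappa_\Gamma\le C_2\overline\kappa$ for some $0\le\overline\kappa\in L^\infty(\pa\Omega)$, $\overline\kappa\not\equiv0$.

\noindent{\bf (H10) Electric boundary data.} $0\le\lambda^\Gamma\in C^{1,1}(\pa\Omega)$ and $\lambda^\Gamma\not\equiv0$.
\smallskip

These are the hypotheses of \cite{BPZ}, with the conventions used there written out. The connectedness of $\Omega$ and the bound on $|\fD|$, which is automatic for symmetric $\fD$, are used in \cite[Section 3.2]{BPZ}. The restriction $\eps_0<\beta$ is made in \cite[Section 3.4]{BPZ}. Strict concavity of $s_e^*$ is understood as $(s^*_e)''<0$, which is what bounds $\na e$ by $\na\theta$. The entropies are required to be $C^2$ only away from the points where their derivatives are assumed to blow up.

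Throughout, $r>\frac32$ and $1<\beta\le2$. Lowering $\eps_0$ weakens (H3), so we may assume $\eps_0\le\frac12$.

\subsection{Auxiliary results}
We use the following classical facts, in which $1<s<\infty$.

\smallskip
\noindent{\bf (A1)} The inequalities of Korn, Gagliardo--Nirenberg and Poincar\'e, and the compactness of the trace, give for $\varrho\in\{d,\overline\kappa\}$ and $\delta>0$
\begin{gather*}
\|\vv\|_{1,s}\le C(\|\cD(\vv)\|_s+\|\vv\|_2),\qquad\|\vv\|_{5r/3}^{5r/3}\le C\|\vv\|_2^{2r/3}\|\vv\|_{1,r}^r,\\
\|u\|_{1,s}\le C\Big(\|\na u\|_s+\int_{\pa\Omega}\varrho|u|\Big),\qquad\int_{\pa\Omega}|u|\le\delta\|u\|_{1,s}+C_\delta\|u\|_1.
\end{gather*}
Solenoidal $L^s$ fields with zero normal trace are $L^s$-limits of fields in $C^\infty_{0,\Div}$, see \cite[Chapter III]{Ga}.

\noindent{\bf (A2)} The form $\mathsf a(\varphi,\chi):=\int_\Omega\na\varphi\cdot\na\chi+\int_{\pa\Omega}\lambda^\Gamma\varphi\chi$ induces an isomorphism of $W^{1,s}(\Omega)$ onto $(W^{1,s'}(\Omega))'$. The solution $\varphi=\Phi(Q)$ of
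$$\mathsf a(\varphi,\chi)=\int_\Omega Q\chi+\int_{\pa\Omega}\lambda^\Gamma\varphi^\Gamma\chi\qquad\text{for all }\chi$$
defines a continuous affine map $\Phi\colon L^s(\Omega)\to W^{2,s}(\Omega)$. The homogeneous Neumann problem has the same $W^{2,s}$ regularity. See \cite[Section 2.4]{Gri} and \cite{ACGG}; a change of the Robin coefficient is a compact perturbation. In particular, $\Phi(\vec z\cdot\cc)$ is bounded in $C^1(\overline\Omega)$ uniformly over all $\cc\colon\Omega\to\overline G$.

\noindent{\bf (A3)} A sequence that is bounded in $L^s(0,T;W^{1,s}(\Omega))$ and has uniformly bounded variation in time with values in $W^{-1,s}(\Omega)$ is relatively compact in $L^1(\Omega_T)$, see \cite[Theorem 5]{Si}.

\noindent{\bf (A4)} Let $V\subset H\subset V'$ be an evolution triple, let $s\ge2$, and let $[\,\cdot\,]$ be a seminorm such that $[\,\cdot\,]+\|\cdot\|_H$ is an equivalent norm on $V$. Suppose that $A\colon V\to V'$ is continuous and monotone, with $\|Au\|_{V'}\le C(1+\|u\|_V^{s-1})$ and $\langle Au,u\rangle\ge C^{-1}[u]^s-C$. Then, for $f\in V'$ and any initial value in $H$, the equation $u'+Au=f$ has on each compact interval $I$ a solution $u\in L^s(I;V)\cap C(I;H)$ with $u'\in L^{s'}(I;V')$. See \cite[Chapter 2, Section 1]{Li} and \cite[Chapter 8]{RoB}.

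\noindent{\bf (A5)} If $m\in C^\infty(\R^4)$ and $|\xi^\iota\pa^\iota m(\xi)|\le B$ for all $\iota\in\{0,1\}^4$, then $m$ is a Fourier multiplier on $L^s(\mathbb T^4)$ of norm at most $C_sB$. This is the Marcinkiewicz theorem transferred to the torus, see \cite[Sections 6.2 and 4.3]{Gra}.
\smallskip

The first lemma allows us to take $\veta$ as an unknown. Its first step corresponds to \cite[Lemma 3.6]{BH}.

\begin{lemma}\label{L.inv}
The map $\fP\vzeta^*\colon G\to Z$ is a bijection with a Lipschitz inverse $\widehat c$. There is a Lipschitz function $\Psi\in C^1(Z)$ with $\Psi'(\veta)\vec a=\widehat c(\veta)\cdot\vec a$ for $\vec a\in Z$. The function $\theta^*$ is an increasing homeomorphism of $[0,\infty)$ with a Lipschitz inverse $\widehat e$. Finally, $s^*_{\cc}$ is bounded, $\theta^*(e)\le C(1+e)$ and $s_e^*(e)\le\frac e2+C$.
\end{lemma}

\begin{proof}
For $\cc\in G$ write $\vzeta^*(\cc)=\veta+\alpha\vec\ell$ with $\veta\in Z$, and let $\vec a_\pm:=(1\pm\frac12)\vec\ell/L$. By concavity,
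$$0\le\big(\vzeta^*(\cc)-\vzeta^*(\vec a_\pm)\big)\cdot(\cc-\vec a_\pm)\le\mp\tfrac\alpha2+C(1+|\veta|).$$
Hence $|\vzeta^*|\le C(1+|\fP\vzeta^*|)$ on $G$. By (H5), the map $\fP\vzeta^*$ is therefore proper, and its range is closed. The range is also open in $Z$ by the inverse function theorem, so it equals $Z$. Strong monotonicity gives injectivity and the Lipschitz bound. The convex function $\Psi(\veta):=\max_{\cc\in G}(\cc\cdot\veta+s^*_{\cc}(\cc))$ has the bounded continuous subgradient $\fP\widehat c$, which proves the claim about $\Psi$.

By (H5), $\inf(\theta^*)'>0$, so $\widehat e$ is Lipschitz and $(s_e^*)'\to0$ at infinity. The remaining bounds follow from this, from $(\theta^*)'\le C_2$ on $(1,\infty)$, and from the concavity of $s^*_{\cc}\ge0$.
\end{proof}

On a set of finite measure, we call a family of functions $f$ \emph{$s$-equi-integrable} if the functions $|f|^s$ are uniformly integrable. We need three elementary observations.

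\smallskip
\noindent{\bf (E1)} A family is $s$-equi-integrable if and only if, for each $\delta>0$, it lies in the sum of the $\delta$-ball of $L^s$ and a bounded subset of $L^{2s}$. Hence the property is preserved by any collection of linear operators that is uniformly bounded on $L^s$ and on $L^{2s}$.

\noindent{\bf (E2)} On an $s$-equi-integrable family, $\|f\|_s^s\le\delta+C_\delta\|f\|_1$ for each $\delta>0$.

\noindent{\bf (E3)} If $f_n\ge0$ is bounded in $L^1$, then along a subsequence there are sets $O_n$ such that $1_{O_n}\to1$ in measure and $1_{O_n}f_n$ is uniformly integrable. Indeed, we may assume that $l_j:=\lim_n\int_{\{f_n\le j\}}f_n$ exists for every integer $j$. Take $O_n:=\{f_n\le j_n\}$, where $j_n\to\infty$ so slowly that $\int_{O_n}f_n\to\sup_jl_j$.
\smallskip

The next lemma takes the place of the Lipschitz truncation. The variable on $\mathbb T^4$ is $(t,x)$, and $\na$, $\Div$ and $\Delta$ act on $x$.

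\begin{lemma}[Parabolic div--curl lemma]\label{L.dc}
Let $1<r<\infty$ and $1<q<\min\{r,r'\}$. Suppose that real functions on $\mathbb T^4$ satisfy $\pa_tu_n=\Div\vc G_n+f_n$ in distributions and that, in $L^q(\mathbb T^4)$,
$$u_n\to0,\qquad\na u_n-\vc A_n\to0,\qquad\vc G_n-\vc B_n\to0,\qquad f_n\wto0.$$
If $\{\vc A_n\}$ is $r$-equi-integrable and $\{\vc B_n\}$ is $r'$-equi-integrable, then $\int\vc A_n\cdot\vc B_n\to0$.
\end{lemma}

\begin{proof}
Let $\Lambda:=(1-\Delta)^{1/2}$ and $R:=\na\Lambda^{-1}$, with adjoint $R^*=-\Lambda^{-1}\Div$. For $\alpha>0$ put
$$U_\alpha:=\alpha\Lambda^2(\pa_t+\alpha\Lambda^2)^{-1},\qquad V_\alpha:=\pa_t(\pa_t+\alpha\Lambda^2)^{-1}=1-U_\alpha.$$
By (A5), the operators $\Lambda^{-1},R,R^*,U_\alpha,V_\alpha$ are bounded on $L^s$ for every $s\in(1,\infty)$. The bounds do not depend on $\alpha$: the symbol of $U_\alpha$ arises from $(1+|\xi'|^2)/(i\xi_0+1+|\xi'|^2)$ by a dilation in $\xi_0$, and this leaves the condition in (A5) unchanged. The symbols satisfy $|U_\alpha|^2+|V_\alpha|^2=1$ and $\operatorname{Re}(U_\alpha\overline{V_\alpha})=0$. So, for real $a\in L^r$, $b\in L^{r'}$ and $g\in L^2$,
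\begin{equation}\label{planch}
\int ab=\int U_\alpha a\,U_\alpha b+\int V_\alpha a\,V_\alpha b,\qquad\int U_\alpha g\,V_\alpha g=0.
\end{equation}

Set $a_n:=R^*\vc A_n$ and $b_n:=R^*\vc B_n$. Since $R^*\na=\Lambda-\Lambda^{-1}$, we have $a_n-\Lambda u_n\to0$ in $L^q$. Therefore $Ra_n-\vc A_n\to0$ in $L^q$, and by (E1) and (E2) also in $L^r$. It thus suffices to prove that $\int a_nb_n\to0$.

Applying $U_\alpha\Lambda^{-1}$ to the equation gives
$$\alpha V_\alpha\Lambda u_n+U_\alpha R^*\vc G_n=U_\alpha\Lambda^{-1}f_n.$$
The symbol of $U_\alpha\Lambda^{-1}$ vanishes at infinity. Hence the Fej\'er means of this operator, which have finite rank, converge to it in norm on $L^2$ and, by interpolation, on $L^q$. So it is compact on $L^q$, and for each fixed $\alpha$
\begin{equation}\label{rho}
\rho_n:=\alpha V_\alpha a_n+U_\alpha b_n\to0\quad\text{in }L^q.
\end{equation}
By (E1) and (E2), this convergence holds also in $L^{\min\{r,r'\}}$.

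Let $r\le2$. Then $b_n\in L^2$, and \eqref{planch} yields
$$\int a_nb_n=\int U_\alpha a_n\,U_\alpha b_n+\frac1\alpha\int\rho_n\,V_\alpha b_n.$$
The last integral tends to zero, so $\limsup_n|\int a_nb_n|\le C\limsup_n\|U_\alpha b_n\|_{r'}$ with $C$ independent of $\alpha$. By \eqref{rho}, $\limsup_n\|U_\alpha b_n\|_q\le C\alpha$. The whole family $\{U_\alpha b_n\}_{\alpha,n}$ is $r'$-equi-integrable by (E1). Letting $\alpha\to0$ and using (E2), we obtain the claim.

Let $r>2$. Then $a_n\in L^2$, and \eqref{planch} yields
$$\int a_nb_n=\int\rho_n\,U_\alpha a_n+\int V_\alpha a_n\,V_\alpha b_n.$$
The first integral on the right tends to zero. By \eqref{rho}, $\limsup_n\|V_\alpha a_n\|_q\le C/\alpha$, and the family $\{V_\alpha a_n\}_{\alpha,n}$ is $r$-equi-integrable. We conclude by letting $\alpha\to\infty$.
\end{proof}

\section{A priori estimates}\label{S.est}

We derive the estimates directly for the time-discrete form of \eqref{eq.c} and \eqref{eq.e} that is solved in Section~\ref{S.proof}. In this section the transport field and the heat source are given. Constants do not depend on the discretization parameter $n\in\mathbb N$.

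\subsection{The discrete balances of species and internal energy}
Let $\tau:=T/n$, $t_k:=k\tau$ and $I_k:=(t_{k-1},t_k]$. We continue $1/\theta$ beyond $\theta=n$ by its tangent:
$$W_n(\theta):=\frac1\theta\quad(0<\theta\le n),\qquad W_n(\theta):=\frac{2n-\theta}{n^2}\quad(\theta>n).$$
This is a decreasing bijection of $(0,\infty)$ onto $\R$ with a Lipschitz inverse, and $W_n(\theta)\le1/\theta$. To any $(\veta,w)\in X:=W^{1,2}(\Omega;Z\times\R)$ we assign
\begin{gather*}
\cc:=\widehat c(\veta),\qquad Q:=\vec z\cdot\cc,\qquad\varphi:=\Phi(Q),\\
\theta:=W_n^{-1}(w),\qquad e:=\widehat e(\theta),\qquad\Theta:=\min\{n,\max\{\theta,1/n\}\}.
\end{gather*}
We put $\vec r:=\vec r^{\,*}(\cc,\theta,\vzeta^*(\cc))$. The fluxes are defined by \eqref{flux}, with $\fM,\vec m,\kappa,\fD,\kappa_\Gamma$ evaluated at $(\cc,\Theta)$ and with $K:=\kappa\Theta^2$. For $\bb\in C^\infty_{0,\Div}$ let
\begin{align*}
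A_{\cc}(\vec\psi)&:=-\int_\Omega\big((\cc\otimes\bb+\qc):\na\vec\psi+\vec r\cdot\vec\psi\big)+\int_{\pa\Omega}\qcG\cdot\vec\psi,\\
A_e(\chi)&:=-\int_\Omega\big((e\bb+\qe)\cdot\na\chi-\chi\,\jj\cdot\na\varphi\big)+\int_{\pa\Omega}\qeG\chi.
\end{align*}

We consider functions $(\veta,w)$, $\bb$ and $g\ge0$ that are constant in time on each $I_k$, with values in $X$, $C^\infty_{0,\Div}$ and $L^\infty(\Omega)$, respectively. We assume that $\int_{\Omega_T}(|\bb|+g)\le C$ and that, on each $I_k$,
\begin{align}
\int_\Omega\frac{\cc-\cc^{\,-}}\tau\cdot\vec\psi+A_{\cc}(\vec\psi)&=0&&\text{for all }\vec\psi\in W^{1,2}(\Omega;\R^L),\label{d.c}\\
\int_\Omega\frac{e-e^-}\tau\chi+A_e(\chi)&=\int_\Omega g\chi&&\text{for all }\chi\in W^{1,2}(\Omega).\label{d.e}
\end{align}
The superscript ``$-$'' denotes the value on the preceding interval. On $I_1$ we set $\cc^{\,-}:=\cc^{\,0}$ and $e^-:=\min\{e^0,\widehat e(n)\}$, and we compute $\theta^-,Q^-,\varphi^-$ from these.

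\subsection{Bounds from the energy and the entropy}
Put
$$\sigma:=\fM\fY:\fY+K|\na w|^2,\qquad\Sigma:=\int_\Omega\sigma+\int_{\pa\Omega}\big(d|\veta|^2+\overline\kappa w^2\big).$$
We claim that, with some $c_0>0$, every $(\veta,w)\in X$ satisfies
\begin{equation}\label{coer}
A_{\cc}(\veta)-A_e(w)\ge c_0\Sigma-C,\qquad\int_{\pa\Omega}\big(|\qcG|^2+|\qeG|^2\big)\le C(1+\Sigma).
\end{equation}
The transport terms vanish, since $(\cc\otimes\bb):\na\veta=\bb\cdot\na\Psi(\veta)$ and $e\na w$ is a gradient as well. By (H1), $\vec r\cdot\veta\le0$. Since $\qc^T\vec\ell=0$, the other volume terms add up to $-\qc:\fY+\qe\cdot\na w$. This equals $\sigma$, because the two terms with $\vec m$ cancel. The boundary terms are estimated by (H8), (H9), the bound on $\varphi$ in (A2) and Young's inequality. This proves \eqref{coer}.

The function $s_{e,n}(e):=\int_0^eW_n(\theta^*(a))\,{\rm d}a$ is concave. It satisfies $s_{e,n}\le s_e^*$, with equality on $[0,\widehat e(n)]$. By Lemma~\ref{L.inv}, the quantity
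$$\mathcal E:=\int_\Omega\big(e-s_{e,n}(e)-s^*_{\cc}(\cc)\big)+\tfrac12\mathsf a(\varphi,\varphi)$$
is therefore at least $\frac12\|e\|_1-C$, and its initial value is at most $C$. We test \eqref{d.c} by $\veta+\varphi\vec z$ and \eqref{d.e} by $1-w$, and add. The terms $\jj\cdot\na\varphi$ produced by $\varphi\vec z$ and by $1$ cancel. We use \eqref{coer}, convexity and the identity $\int_\Omega(Q-Q^-)\varphi=\mathsf a(\varphi-\varphi^-,\varphi)$, and arrive at
$$\frac{\mathcal E-\mathcal E^-}\tau+c_0\Sigma\le C+\int_\Omega(g+Q\bb\cdot\na\varphi)-\int_{\pa\Omega}(\varphi\,\vec z\cdot\qcG+\qeG).$$
The modulus of the boundary integral is at most $\frac{c_0}2\Sigma+C$. Summing over the steps, we get
\begin{equation}\label{est1}
\sup_t\big(\|e\|_1+\|\theta\|_1\big)+\int_0^T\Sigma+\int_\Gamma\big(|\qcG|^2+|\qeG|^2\big)\le C.
\end{equation}

\subsection{Bounds for the temperature}
We begin with low temperatures. Since $1/\Theta\le1+|w|$ and $\beta\le2$, (H4) gives $1/K\le C(1+|w|)^{2-\beta}$. By (A1), H\"older's inequality and \eqref{est1},
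$$\int_0^T\|w\|_{1,\beta}^\beta\le C+C\int_{\Omega_T}\Big(\frac\sigma K\Big)^{\frac\beta2}\le C+C\Big(\int_{\Omega_T}(1+|w|)^\beta\Big)^{1-\frac\beta2}.$$
The last exponent is less than one, so
\begin{equation}\label{est2}
\int_0^T\|w\|^\beta_{1,\beta}\le C.
\end{equation}

Let $y:=\max\{\theta,1\}$ and $\omega:=y^{\frac53-\eps_0}+(1+|w|)^{\beta-\eps_0}$. By (H3) and (H4), each of the quantities $M$, $1/M$, $|\vec m|^2/M$ and $|\vec m|^2/K$ is at most $C(\Theta^{\frac53-\eps_0}+\Theta^{\eps_0-\beta})\le C\omega$. Consequently,
\begin{equation}\label{ptw}
|\fY|+|\qc|+|\fY^T\vec m|\le C\sqrt{\omega\sigma}.
\end{equation}

To control high temperatures, take $0<\lambda\le\eps_0$ and $N\ge1$, and define
$$f(\theta):=\big(1-(N/\theta)^\lambda\big)_+,\qquad F(e):=\int_0^ef(\theta^*(a))\,{\rm d}a.$$
Then $F$ is convex, $0\le f\le1_{\{\theta>N\}}$ and $0\le\theta f'(\theta)\le\lambda$. On $\{\theta>1\}$ we have $K\na w=-\kappa\na\theta$ and $|\fY^T\vec m|^2\le C\theta\sigma$. Hence
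$$-\qe\cdot\na f(\theta)\ge\tfrac{C_1}2f'(\theta)|\na\theta|^2-C\lambda\sigma.$$
We test \eqref{d.e} by $f(\theta)$. The transport term vanishes as before, and for every $k$ we find
\begin{equation}\label{ren}
\begin{split}
&\int_\Omega F(e(t_k))+\frac{C_1}2\int_0^{t_k}\!\!\int_\Omega f'(\theta)|\na\theta|^2\\
&\qquad\le\int_\Omega F(e^0)+C\lambda+\int_0^{t_k}\!\!\int_\Omega(g+C|\qc|)f(\theta)+\int_\Gamma|\qeG|f(\theta),
\end{split}
\end{equation}
with $C$ independent of $\lambda$ and $N$.

Let $J:=\int_0^T\|y^{(1-\lambda)/2}\|_{1,2}^2$. By \eqref{est1} and the Sobolev embedding,
$$\int_{\Omega_T}y^{\frac53-\lambda}\le\int_0^T\|y\|_1^{2/3}\|y^{1-\lambda}\|_3\le CJ.$$
On the other hand, \eqref{ren} with $N=1$, together with \eqref{est1}--\eqref{ptw}, gives
$$J\le C_\lambda\Big(1+\Big(\int_{\Omega_T}\omega\Big)^{1/2}\Big)\le C_\lambda(1+J^{1/2}).$$
So $J\le C_\lambda$, and
\begin{equation}\label{est3}
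\int_{\Omega_T}\big(y^{\frac53-\lambda}+y^{-1-\lambda}|\na y|^2\big)\le C_\lambda\qquad\text{for all }\lambda\in(0,\eps_0].
\end{equation}

\subsection{Bounds for the fluxes and the gradients}
By \eqref{est2} and \eqref{est3}, the function $\omega$ is bounded in $L^s(\Omega_T)$ for some $s>1$, and so is $y^{1+\lambda}$ for small $\lambda$. By H\"older's inequality, $\sqrt{\omega\sigma}$ and $\na y$ are then bounded in $L^q(\Omega_T)$ for some $q>1$. Treating $\{\theta\le1\}$ and $\{\theta>1\}$ separately, we see that $|K\na w|+|\na\theta|\le C(|\na w|+|\na y|)$. Also $|\na\veta|\le|\fY|+C|w|$. With \eqref{ptw}, (A1) and Lemma~\ref{L.inv}, we conclude that for some $q>1$
\begin{equation}\label{est4}
\begin{gathered}
\veta,\ w,\ \cc,\ \theta,\ e\quad\text{are bounded in }L^q(0,T;W^{1,q}(\Omega)),\\
\qc,\ \qe\quad\text{are bounded in }L^q(\Omega_T),\\
e\quad\text{is bounded in }L^s(\Omega_T)\text{ for each }s<\tfrac53.
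\end{gathered}
\end{equation}

\section{Weak solutions, main results}\label{S.main}

\subsection{Three types of solutions}
We say that $\pa_tu+\Div\vc J=f$ \emph{holds weakly} with boundary flux $J_\Gamma$ and initial value $u^0$ if
\begin{equation}\label{weak}
\int_{\Omega_T}(u\,\pa_t\psi+\vc J\cdot\na\psi)+\langle f,\psi\rangle+\int_\Omega u^0\psi(0)=\int_\Gamma J_\Gamma\psi
\end{equation}
for all $\psi\in C^1(\overline{\Omega_T})$ with $\psi(T)=0$. Here $f$ is an integrable function or a measure on $\overline{\Omega_T}$. The initial values will always be those computed from $\cc^{\,0},\vv^0,e^0$ and $\varphi^0:=\Phi(\vec z\cdot\cc^{\,0})$; the one for the total energy is denoted by $E^0$.

We call $(\cc,\vv,e,\varphi)$ \emph{admissible} if, with the constitutive relations of Section~2, the following conditions are met.
\begin{itemize}
\item We have $\cc\in G$ and $e>0$ a.e., $e\in L^\infty(0,T;L^1(\Omega))$, and $\vv\in L^\infty(0,T;L^2_{0,\Div})\cap L^r(0,T;\vc V^r)$. Moreover, $\varphi\in L^\infty(0,T;W^{2,s}(\Omega))$ for all $s<\infty$.
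\item For some $q>1$, the functions $\cc,\fP\vzeta,e,\theta,1/\theta,\pa_t\varphi$ belong to $L^q(0,T;W^{1,q}(\Omega))$, and $e\vv,\qc,\qe$ belong to $L^q(\Omega_T)$. The functions $\qcG,\qeG,\sqrt\gamma\,\vv$ belong to $L^2(\Gamma)$.
\item The functions $\cc,\vv$ belong to $C_{weak}([0,T];L^2(\Omega))$ and attain their initial values, and $e(t)\wto e^0$ in $L^1(\Omega)$ as $t\to0_+$. If $r\ge\frac{11}5$, then $e\in C_{weak}([0,T];L^1(\Omega))$.
\item Equation \eqref{eq.c} holds weakly with boundary flux $\qcG$, and $\varphi(t)=\Phi(Q(t))$ for every $t\in[0,T]$.
\item For all solenoidal $\uu\in C^1(\overline{\Omega_T};\R^3)$ with $\uu\cdot\nu=0$ and $\uu(T)=0$,
$$\int_{\Omega_T}\big(\vv\cdot\pa_t\uu+(\vv\otimes\vv-\cS):\na\uu-Q\na\varphi\cdot\uu\big)+\int_\Omega\vv^0\cdot\uu(0)=\int_\Gamma\gamma\vv\cdot\uu.$$
\end{itemize}

\begin{definition}
An admissible quadruple is a weak total energy solution if $\vv\in L^3(\Omega_T)$ and \eqref{eq.E} holds weakly with boundary flux
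$$J_{E\Gamma}:=\gamma|\vv|^2+\varphi\,\vec z\cdot\qcG+\qeG+\lambda^\Gamma\varphi\,\pa_t\varphi.$$
Here $p$ is an integrable pressure for \eqref{eq.v} with $p\vv\in L^1(\Omega_T)$.
\end{definition}

\begin{definition}
An admissible quadruple is a variational energy solution if \eqref{weak}, written for \eqref{eq.e} with boundary flux $\qeG$, holds with the sign ``$\le$'' for all $\psi\ge0$, and
\begin{equation}\label{glob}
\int_\Omega E(t)+\int_0^t\!\!\int_{\pa\Omega}J_{E\Gamma}\le\int_\Omega E^0\qquad\text{for a.a. }t\in(0,T).
\end{equation}
\end{definition}

\begin{definition}
An admissible quadruple is a weak internal energy solution if \eqref{eq.e} holds weakly with boundary flux $\qeG$.
\end{definition}

\subsection{Main results}\label{SS.main}
Assume (H1)--(H10) with $1<\beta\le2$. The following statements are Theorems 1--3 of \cite{BPZ}.

\begin{theorem}\label{T1}
If $r>\frac32$, the problem has a variational energy solution.
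\end{theorem}

\begin{theorem}\label{T2}
If $r>\frac95$, the problem has a weak total energy solution.
\end{theorem}

\begin{theorem}\label{T3}
If $r\ge\frac{11}5$, the problem has a weak internal energy solution.
\end{theorem}

For a given $r$, we construct one quadruple that is a solution of every type available for that $r$. Definition 1 of \cite{BPZ} lists two side conditions which are not verified there and which we do not claim in their printed form.

First, it asks that $1/e\in L^s(0,T;W^{1,s}(\Omega))$ for some $s>1$. We prove this for $1/\theta$, which is the quantity controlled by the estimates of \cite{BPZ}. For $1/e$ it can fail. Let $\vec z$, $\varphi^\Gamma$, $\vv^0$ and $e^0$ vanish, and let $s_e^*(e)=e-e\ln e$ for small $e$, as (H5) permits. Then $1/\theta\le C+\ln^+(1/e)$, so the printed condition would imply $1/\theta\in L^{s'}(\Gamma)$. By \eqref{glob}, which holds for each type of solution in its range of $r$,
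$$\int_\Omega e(t)\le C\int_0^t\!\!\int_{\pa\Omega}\frac1\theta\le Ct^{1/s}.$$
Jensen's inequality then gives $\int_\Omega e(t)^{-s}\ge1/(Ct)$, which contradicts $1/e\in L^s(\Omega_T)$.

Second, it asks that $e\in C_{weak}([0,T];L^1(\Omega))$ for all $r$. We prove this for $r\ge\frac{11}5$. For smaller $r$ we prove it only at $t=0$. For $r>\frac95$, the weak form of \eqref{eq.E} also makes $E$ weakly$^*$ continuous in time as a measure, and only the continuity of $E$ is addressed in \cite[Section 5.7.2]{BPZ}. Take $\cS=\cD(\vv)$ and $\vec z=0$. Then the printed condition and Theorem~\ref{T2} would provide, for every $\vv^0$, a weak solution of the three-dimensional Navier--Stokes equations in the energy class whose kinetic energy agrees a.e.\ with a continuous function. To our knowledge this is an open problem.

\subsection{Known results}
Incompressible ionized mixtures were analysed by Roub\'\i\v cek \cite{Ro}, and thermal cross effects for $r\ge\frac{11}5$ by Bul\'\i\v cek and Havrda \cite{BH}. The model and the theorems above are due to Bul\'\i\v cek, Pokorn\'y and Zamponi \cite{BPZ}, and Section~\ref{S.est} is a shortened discrete version of their formal estimates. The test function in \eqref{ren} is of the type introduced by Boccardo and Gallou\"et \cite{BG}. The construction of the pressure under slip conditions, and its use in the total energy balance, come from \cite{BFM,BMR}.

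Implicit time stepping in dual variables goes back to Alt and Luckhaus \cite{AL}. It was applied to non-equilibrium thermodynamics in \cite{DGJ}, and it underlies J\"ungel's boundedness-by-entropy method \cite{Ju}. For mixtures see \cite{Ha,CJ,HJ,GJ} and the recent paper \cite{Ge}. The schemes of \cite{CJ,HJ,GJ} add terms of higher order; we avoid these in order to keep $f(\theta)$ as a test function. A retarded transport field appears in \cite{CKN}.

For small $r$, the stress is usually identified by parabolic Lipschitz truncation \cite{DRW,BDS,LSS}. Lemma~\ref{L.dc} is a parabolic relative of the div--curl lemma of Conti, Dolzmann and M\"uller \cite{CDM}. The idea of cutting off concentrations and then using multipliers that preserve equi-integrability is taken from Fonseca and M\"uller \cite{FM}. For related anisotropic theories see \cite{MM} and, with applications to non-Newtonian fluids, \cite{SX}. Our parameter $\alpha$ plays a role similar to that of the aspect ratio of the cylinders in \cite{DRW,BDS}. We do not know of an earlier use of the argument in the proof of Lemma~\ref{L.dc}.

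\section{Proof of the main theorems}\label{S.proof}

\subsection{Approximate problem}
Fix $n$ and put $\bar r:=\max\{r,2\}$. Starting from $\vv(0)=\vv^0$, we carry out the following steps successively on $I_1,\dots,I_n$.

\smallskip
\noindent(a) On $I_1$ let $\bb:=0$ and $\gamma:=0$. On $I_k$ with $k\ge2$, let $\gamma:=\gamma^*(\cc^{\,-},\theta^-)$, and use (A1) to choose $\bb\in C^\infty_{0,\Div}$ with
$$\Big\|\bb-\frac1\tau\int_{I_{k-1}}\vv\Big\|_{5r/3}\le\frac1n.$$

\noindent(b) Put $\vc f:=Q^-\na\varphi^-$ and $\cS:=\cS^*(\cc^{\,-},\theta^-,\cD(\vv))$. Continue $\vv$ to $I_k$ as a solution of
\begin{equation}\label{d.v}
\langle\pa_t\vv,\uu\rangle+\int_\Omega\Big(\big(\cS+\tfrac1n\cD(\vv)-\vv\otimes\bb\big):\na\uu+\vc f\cdot\uu\Big)+\int_{\pa\Omega}\gamma\vv\cdot\uu=0
\end{equation}
for all $\uu\in\vc V^{\bar r}$.

\noindent(c) Let $h:=\cS:\cD(\vv)+\frac1n|\cD(\vv)|^2\ge0$, and let $\overline h$ be its time average over $I_k$. Choose $g\in L^\infty(\Omega)$ with $0\le g\le\overline h$ and $\|\overline h-g\|_1\le\frac1n$. Let $(\veta,w)\in X$ solve \eqref{d.c}--\eqref{d.e}.

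\subsection{Solvability of the approximate problem}
Step (b) is covered by (A4) with $V=\vc V^{\bar r}$, $H=L^2_{0,\Div}$ and $[\uu]=\|\cD(\uu)\|_{\bar r}$, because the transport term is linear and skew-symmetric.

In step (c), equation \eqref{d.c} is satisfied identically when $\vec\psi$ is parallel to $\vec\ell$. We therefore need a zero of the map $\mathcal N\colon X\to X'$ given by
$$\langle\mathcal N(\veta,w),(\vec\psi,\chi)\rangle:=\int_\Omega\Big(\frac{\cc-\cc^{\,-}}\tau\cdot\vec\psi-\frac{e-e^-}\tau\chi+g\chi\Big)+A_{\cc}(\vec\psi)-A_e(\chi).$$
Since $\frac1n\le\Theta\le n$, all coefficients are bounded, and $M$ and $K$ are bounded away from zero.

The map $\mathcal N$ is coercive. The Poincar\'e inequality in (A1), applied first to $w$ and then to $\veta$, gives $\Sigma\ge c_n\|(\veta,w)\|_X^2$ with $c_n>0$. As $e$ is a decreasing function of $w$, we have $ew\le\widehat e(2n)w$. So \eqref{coer} implies
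$$\langle\mathcal N(\veta,w),(\veta,w)\rangle\ge c_0c_n\|(\veta,w)\|_X^2-C'\big(1+\|(\veta,w)\|_X\big),$$
where $C'$ depends on $n$, $\|g\|_2$ and $\|e^-\|_2$.

The map $\mathcal N$ is also weakly sequentially continuous. Along a weakly convergent sequence in $X$, the functions $\veta,w,\cc,e$ converge in $L^2(\Omega)$ and $L^2(\pa\Omega)$, and $\varphi$ converges in $C^1(\overline\Omega)$. The coefficients and $\vec r$ converge boundedly in measure, and the gradients of $\veta$ and $w$ enter linearly.

Take increasing finite-dimensional subspaces of $X$ with dense union. By coercivity and Brouwer's theorem, the corresponding Galerkin equations have solutions in a fixed ball. Any weak cluster point of these is a zero of $\mathcal N$.

\subsection{Estimates for the velocity and the pressure}
From now on the approximations carry the index $n$. Testing \eqref{d.v} by $\vv_n$ gives
\begin{equation}\label{kin.n}
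\tfrac12\|\vv_n(t)\|_2^2+\int_0^t\!\!\int_\Omega(h_n+\vc f_n\cdot\vv_n)+\int_0^t\!\!\int_{\pa\Omega}\gamma_n|\vv_n|^2=\tfrac12\|\vv^0\|_2^2.
\end{equation}
The forces $\vc f_n$ are uniformly bounded by (A2). Hence, by (H2) and (A1),
\begin{equation}\label{est5}
\sup_t\|\vv_n\|_2+\int_{\Omega_T}\Big(h_n+|\na\vv_n|^r+|\cS_n|^{r'}+|\vv_n|^{\frac{5r}3}+|\bb_n|^{\frac{5r}3}\Big)+\int_\Gamma\gamma_n|\vv_n|^2\le C.
\end{equation}
In particular, $\frac1n\cD(\vv_n)\to0$ in $L^2(\Omega_T)$, and all estimates of Section~\ref{S.est} apply. The condition $r>\frac32$ means $\frac35+\frac3{5r}<1$. We may therefore take $q\in(1,\min\{\frac54,r'\})$ in \eqref{est4} so small that $e_n\bb_n$ is bounded in $L^q(\Omega_T)$.

For a function $\phi$ on $\Omega$ let $\vc N\phi:=\na\chi$, where $\Delta\chi=\phi-|\Omega|^{-1}\int_\Omega\phi$ and $\na\chi\cdot\nu=0$. By (A2), $\vc N$ maps $L^{s'}(\Omega)$ boundedly into $W^{1,s'}_\nu$. So the formula
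$$\int_\Omega\Pi(\mathcal F,\vc f,\vc f_\Gamma)\,\phi:=\int_\Omega(\mathcal F:\na\vc N\phi+\vc f\cdot\vc N\phi)+\int_{\pa\Omega}\vc f_\Gamma\cdot\vc N\phi$$
defines a bounded linear map $\Pi\colon L^s(\Omega)\times L^s(\Omega)\times L^s(\pa\Omega)\to L^s(\Omega)$ for each $s\in(1,\infty)$. We set $p_n:=p_n^1+p_n^2$, where
$$p_n^1:=\Pi(\cS_n,0,0),\qquad p_n^2:=\Pi\big(\tfrac1n\cD(\vv_n)-\vv_n\otimes\bb_n,\ \vc f_n,\ \gamma_n\vv_n\big),$$
and
$$\mathcal G_n:=\cS_n+\tfrac1n\cD(\vv_n)-\vv_n\otimes\bb_n-p_n\cI.$$
For $\uu\in W^{1,\bar r}_\nu$ we insert $\uu-\vc N\Div\uu\in\vc V^{\bar r}$ into \eqref{d.v}. Since $\vv_n$ is orthogonal to gradients, we obtain
\begin{equation}\label{d.vp}
\frac{\rm d}{{\rm d}t}\int_\Omega\vv_n\cdot\uu+\int_\Omega(\mathcal G_n:\na\uu+\vc f_n\cdot\uu)+\int_{\pa\Omega}\gamma_n\vv_n\cdot\uu=0.
\end{equation}
Here $\mathcal G_n$ is bounded in $L^q(\Omega_T)$, and $p_n^1$ is bounded in $L^{r'}(\Omega_T)$.

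\subsection{Limit passage $n\to\infty$}

\subsubsection*{Compactness}
Since $q<\frac32$, we have $L^1(\Omega)\subset W^{-1,q}(\Omega)$. By \eqref{d.c}, \eqref{d.e} and \eqref{d.vp}, the functions $\cc_n,e_n,\vv_n$ therefore have uniformly bounded variation in $W^{-1,q}(\Omega)$. By (A3), along a subsequence they converge in $L^1(\Omega_T)$ and a.e.\ to some $\cc,e,\vv$.

It follows that $\theta_n\to\theta:=\theta^*(e)<\infty$ a.e. At almost every point we thus have $w_n=1/\theta_n$ for large $n$. Fatou's lemma and \eqref{est2} show that $\theta>0$ a.e., so $w_n\to w:=1/\theta$ and $\Theta_n\to\theta$ a.e. Similarly, $\liminf_n|\veta_n|<\infty$ a.e. Since $\cc_n=\widehat c(\veta_n)$, this forces $\cc\in G$ a.e. Hence $\vzeta^*(\cc_n)\to\vzeta:=\vzeta^*(\cc)$ and $\veta_n\to\veta:=\fP\vzeta$ a.e.

By \eqref{est4} and \eqref{est5}, the functions $\veta_n,w_n,\cc_n,\theta_n,e_n,\vv_n$ converge weakly in $L^q(0,T;W^{1,q}(\Omega))$ and strongly in $L^1(\Omega_T)$. By (A1), their traces converge in $L^1(\Gamma)$. By (A2), $\varphi_n\to\varphi:=\Phi(Q)$ in $L^s(0,T;C^1(\overline\Omega))$ for all $s<\infty$. Translation by $\tau$ and averaging over the intervals $I_k$ tend strongly to the identity in the Lebesgue spaces with finite exponent. So the retarded quantities have the same limits, and
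\begin{equation}\label{conv}
\begin{gathered}
\vv_n,\ \bb_n\to\vv\quad\text{in }L^s(\Omega_T)\text{ for }s<\tfrac{5r}3,\qquad e_n\bb_n\to e\vv\quad\text{in }L^1(\Omega_T),\\
\vc f_n\to Q\na\varphi\quad\text{in }L^2(\Omega_T),\qquad\gamma_n\vv_n\to\gamma\vv\quad\text{in }L^s(\Gamma)\text{ for }s<2,
\end{gathered}
\end{equation}
where $\gamma=\gamma^*(\cc,\theta)$. We may also assume that $\cS_n\wto\overline\cS$ and $p_n^1\wto p^1$ in $L^{r'}(\Omega_T)$. By \eqref{conv}, $p_n^2$ converges strongly in $L^q(\Omega_T)$ to some $p^2$. We put $p:=p^1+p^2$ and $\mathcal G:=\overline\cS-\vv\otimes\vv-p\cI$. The limit of \eqref{d.vp} is the weak momentum equation, with this pressure and with $\overline\cS$ in place of $\cS$.

\subsubsection*{Identification of the stress}
Let $O_n$ be the sets given by (E3) for $|\na\vv_n|^r+|p_n^1|^{r'}$. For $\phi\in C_0^\infty(\Omega_T)$, the field $\uu_n:=\phi(\vv_n-\vv)$ satisfies
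$$\pa_t\uu_n=\Div\big(\phi(\mathcal G_n-\mathcal G)\big)+\Big[\pa_t\phi\,(\vv_n-\vv)-(\mathcal G_n-\mathcal G)\na\phi-\phi(\vc f_n-Q\na\varphi)\Big].$$
The bracket tends to zero weakly in $L^q$. Put
$$\mathcal A_n:=\phi1_{O_n}\na(\vv_n-\vv),\qquad\cB_n:=\phi1_{O_n}\big(\cS_n-\overline\cS-(p_n^1-p^1)\cI\big).$$
The first sequence is $r$-equi-integrable, and the second is $r'$-equi-integrable by (H2). Since $|\Omega_T\setminus O_n|\to0$ and the remaining parts of $\mathcal G_n$ converge strongly, both $\na\uu_n-\mathcal A_n$ and $\phi(\mathcal G_n-\mathcal G)-\cB_n$ tend to zero in $L^q$. We regard $\Omega_T$ as a subset of a large torus and apply Lemma~\ref{L.dc} to each row. The pressure drops out because $\mathcal A_n$ is trace-free, and we get
$$\int_{\Omega_T}\phi^21_{O_n}(\cS_n-\overline\cS):\cD(\vv_n-\vv)\to0.$$
The factor $1_{O_n}$ does not change weak limits in $L^r$ or $L^{r'}$. Hence $\int\phi^21_{O_n}\cS_n:\cD(\vv_n)\to\int\phi^2\,\overline\cS:\cD(\vv)$. For each constant symmetric matrix $\cB$, monotonicity now gives
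\begin{align*}
0&\le\lim_{n\to\infty}\int_{\Omega_T}\phi^21_{O_n}\big(\cS_n-\cS^*(\cc_n^{\,-},\theta_n^-,\cB)\big):(\cD(\vv_n)-\cB)\\
&=\int_{\Omega_T}\phi^2\big(\overline\cS-\cS^*(\cc,\theta,\cB)\big):(\cD(\vv)-\cB).
\end{align*}
So at almost every point $(\overline\cS-\cS^*(\cc,\theta,\cB)):(\cD(\vv)-\cB)\ge0$ for all rational $\cB$, and by continuity for all $\cB$. Following Minty, we take $\cB=\cD(\vv)\pm\delta\cB'$, divide by $\delta$ and let $\delta\to0_+$. This gives
$$\overline\cS=\cS:=\cS^*(\cc,\theta,\cD(\vv)).$$

\subsubsection*{The defect measure}
Let $\widetilde\cS_n:=\cS^*(\cc_n^{\,-},\theta_n^-,\cD(\vv))$. By dominated convergence, $\widetilde\cS_n\to\cS$ in $L^{r'}(\Omega_T)$. We split $h_n=h_n^1+h_n^2$, where
\begin{align*}
h_n^1&:=\cS_n:\cD(\vv)+\widetilde\cS_n:\cD(\vv_n-\vv),\\
h_n^2&:=(\cS_n-\widetilde\cS_n):\cD(\vv_n-\vv)+\tfrac1n|\cD(\vv_n)|^2\ge0.
\end{align*}
Then $h_n^1\wto\cS:\cD(\vv)$ in $L^1(\Omega_T)$. Along a subsequence, $h_n^2$ converges weakly$^*$ to a measure $\mu\ge0$ on $\overline{\Omega_T}$. Write $\mu_t:=\mu([0,t]\times\overline\Omega)$. We pass to the limit in \eqref{kin.n}, using Fatou's lemma on the boundary. For a.a.\ $t$ we obtain
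\begin{equation}\label{kin}
\tfrac12\|\vv(t)\|_2^2+\int_0^t\!\!\int_\Omega\big(\cS:\cD(\vv)+Q\vv\cdot\na\varphi\big)+\int_0^t\!\!\int_{\pa\Omega}\gamma|\vv|^2+\mu_t\le\tfrac12\|\vv^0\|_2^2.
\end{equation}
By the momentum equation, $\vv$ is weakly continuous in $L^2(\Omega)$ and $\vv(0)=\vv^0$. Thus \eqref{kin} implies that $\mu_t\to0$ as $t\to0_+$.

\subsubsection*{The balances of species and internal energy}
The approximate interior fluxes are bounded in $L^q(\Omega_T)$. They are linear in the weakly convergent functions $\na\veta_n,\na w_n,w_n$, with coefficients that converge a.e. By Egorov's theorem, their weak limits are given by \eqref{flux}. The boundary fluxes converge in measure and are bounded in $L^2(\Gamma)$. The reaction terms converge boundedly a.e.

Let $\psi$ be as in \eqref{weak}, and put $\psi_n:=\psi(t_{k-1})$ on $I_k$. Then $\psi_n\to\psi$ and $\na\psi_n\to\na\psi$ uniformly. Summation by parts and step (c) give
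\begin{gather*}
\int_{\Omega_T}\frac{e_n-e_n^-}\tau\psi_n=-\int_{\Omega_T}e_n\pa_t\psi-\int_\Omega\min\{e^0,\widehat e(n)\}\psi(0),\\
\int_{\Omega_T}g_n\psi_n=\int_{\Omega_T}h_n\psi_n+O(1/n).
\end{gather*}
The first identity has an obvious analogue for $\cc_n$. Letting $n\to\infty$, we find that \eqref{eq.c} holds weakly with boundary flux $\qcG$, and that
\begin{equation}\label{int}
\pa_te+\Div(e\vv+\qe)=\cS:\cD(\vv)-\jj\cdot\na\varphi+\mu
\end{equation}
holds weakly with boundary flux $\qeG$. In particular, $\cc$ has a weakly continuous representative with $\cc(0)=\cc^{\,0}$. We use it to define $\varphi(t):=\Phi(Q(t))$ for all $t$.

\subsubsection*{The electrostatic energy}
Multiplying \eqref{eq.c} by $\vec z$, we get for all $\chi\in W^{1,q'}(\Omega)$
$$\frac{\rm d}{{\rm d}t}\mathsf a(\varphi,\chi)=\frac{\rm d}{{\rm d}t}\int_\Omega Q\chi=\int_\Omega(Q\vv+\jj)\cdot\na\chi-\int_{\pa\Omega}\vec z\cdot\qcG\,\chi.$$
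By (A2), $\pa_t\varphi\in L^q(0,T;W^{1,q}(\Omega))$, and the left-hand side equals $\mathsf a(\pa_t\varphi,\chi)$. For a.a.\ $t$ we take $\chi=\varphi(t)\psi(t)$, and then integrate in time. It follows that
\begin{equation}\label{el}
\pa_t\tfrac12|\na\varphi|^2+\Div\big(\varphi(Q\vv+\jj-\na\pa_t\varphi)\big)=(Q\vv+\jj)\cdot\na\varphi
\end{equation}
holds weakly with boundary flux $\varphi\,\vec z\cdot\qcG+\lambda^\Gamma\varphi\,\pa_t\varphi$.

\subsubsection*{The initial value of the internal energy}
Let $t$ be such that $e_n(t)\to e(t)$ in $L^1(\Omega)$. We use \eqref{ren} with the index $k$ for which $t\in I_k$. Since $\theta_n$ is constant in time on each step,
$$\int_0^{t_k}\!\!\int_\Omega g_nf(\theta_n)\le\int_{\{\theta_n>N\}}|h_n^1|+\int_0^{t_k}\!\!\int_\Omega h_n^2.$$
The upper limit of the last term is at most $\mu_t$. By \eqref{est4}, the set $\{\theta_n>N\}$ has measure at most $C/N$, both in $\Omega_T$ and in $\Gamma$. The functions $h_n^1$ and the fluxes are uniformly integrable. Therefore
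$$\int_\Omega F(e(t))\le C\lambda+o(1)+\mu_t\qquad\text{as }N\to\infty,$$
uniformly in $t$. Given $\delta>0$, we fix first $\lambda$ and then $N$ so that $C\lambda+o(1)\le\delta/2$. As $F(e)/e\to1$ for $e\to\infty$, there is $N_\delta$ such that
\begin{equation}\label{ui}
\int_{\{e(t)>N_\delta\}}e(t)\le\delta+2\mu_t
\end{equation}
for all $t$ outside a fixed null set. By \eqref{int}, outside such a set and for all $\chi\in C^1(\overline\Omega)$,
\begin{equation}\label{cont}
\int_\Omega e(t)\chi=\int_\Omega e^0\chi+\int_{[0,t]\times\overline\Omega}\chi\,{\rm d}\mu+\int_0^t\phi_\chi\qquad\text{with }\phi_\chi\in L^1(0,T).
\end{equation}
Let $t^j\to0$ outside these null sets. Since $\mu_{t^j}\to0$, the sequence $e(t^j)$ is relatively weakly compact in $L^1(\Omega)$ by \eqref{ui} and the Dunford--Pettis theorem. By \eqref{cont}, its limit is $e^0$. After a change of $e$ on a null set of times, we thus have $e(t)\wto e^0$ in $L^1(\Omega)$ as $t\to0_+$.

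All conditions of admissibility are now verified, except for the weak continuity of $e$ when $r\ge\frac{11}5$. It remains to treat $\mu$ in the three ranges of $r$.

\subsubsection{The case $r\ge\frac{11}5$}
Here $r'\le\min\{2,\frac{5r}6\}$. By \eqref{d.v} and \eqref{est5}, $\pa_t\vv_n$ is bounded in $L^{r'}(0,T;(\vc V^r)')$. So the limit momentum equation holds in this space and may be tested by $\vv$. The result is \eqref{kin} with equality and without the term $\mu_t$. Hence $\mu_t=0$ for all $t<T$, and \eqref{int} reduces to \eqref{eq.e}.

By \eqref{ui}, the functions $e(t)$, with $t$ outside a null set, lie in one weakly compact subset of $L^1(\Omega)$. By \eqref{cont}, $e$ then has a representative in $C_{weak}([0,T];L^1(\Omega))$. This proves Theorem~\ref{T3}.

\subsubsection{The case $r>\frac95$}
For fixed $n$, \eqref{d.vp} shows that $\pa_t\vv_n\in L^{\bar r'}(0,T;(W^{1,\bar r}_\nu)')$. We may therefore test \eqref{d.vp} by $\psi\vv_n$. We find that
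$$\pa_t\tfrac12|\vv_n|^2+\Div\Big(\tfrac12|\vv_n|^2\bb_n+p_n\vv_n-\big(\cS_n+\tfrac1n\cD(\vv_n)\big)\vv_n\Big)=-h_n-\vc f_n\cdot\vv_n$$
holds weakly with boundary flux $\gamma_n|\vv_n|^2$.

Since $\frac{5r}3>3$, both $\vv_n$ and $\bb_n$ converge in $L^3(\Omega_T)$. Hence $p_n^2$ converges in $L^{3/2}(\Omega_T)$. The products $\cS_n\vv_n$ and $p_n^1\vv_n$ converge weakly in $L^1(\Omega_T)$, because $\vv_n\to\vv$ in $L^r(\Omega_T)$. Finally $r'<3$, so the trace theorem in $W^{1,1}(\Omega)$ gives
$$\int_\Gamma|\vv_n-\vv|^2\le C\int_0^T\|\vv_n-\vv\|_{r'}\|\vv_n-\vv\|_{1,r}\to0.$$
Consequently,
$$\pa_t\tfrac12|\vv|^2+\Div\big((\tfrac12|\vv|^2+p)\vv-\cS\vv\big)=-\cS:\cD(\vv)-\mu-Q\vv\cdot\na\varphi$$
holds weakly with boundary flux $\gamma|\vv|^2$. When we add \eqref{int} and \eqref{el}, the right-hand sides cancel. We are left with \eqref{eq.E} and the boundary flux $J_{E\Gamma}$. This proves Theorem~\ref{T2}.

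\subsubsection{The case $r>\frac32$}
Since $\mu\ge0$, equation \eqref{int} implies the required inequality for the internal energy. Next we use \eqref{int} and \eqref{el} with test functions that depend on time only. For a.a.\ $t$ this gives
\begin{align*}
&\int_\Omega\big(e+\tfrac12|\na\varphi|^2\big)(t)+\int_0^t\!\!\int_{\pa\Omega}\big(J_{E\Gamma}-\gamma|\vv|^2\big)\\
&\qquad=\int_\Omega\big(e^0+\tfrac12|\na\varphi^0|^2\big)+\int_0^t\!\!\int_\Omega\big(\cS:\cD(\vv)+Q\vv\cdot\na\varphi\big)+\mu_t.
\end{align*}
Adding \eqref{kin}, we obtain \eqref{glob}. This proves Theorem~\ref{T1}. \qed

\end{document}
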